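\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\var}{\operatorname{var}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jj}{\mathbf{J}}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\begin{document}

\title{Sharp localization and uncertainty bounds in the polynomial Landau-Pollak-Slepian theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the eigenfunctions of Erb's time-frequency operator $P_n^mM_xP_n^m$ on $L^2([-1,1],w)$. For every positive weight we give a necessary and sufficient condition for their variances to tend to zero. For weights with summable deviations of the recurrence coefficients from their limits, we prove that the variances are $o(\log^{-2}(n-m))$ uniformly in $m$, and that this rate cannot be improved. More generally, we find the order of the largest possible variance for all $m\le n$ when the deviations lie in a small ball of $\ell^q$, $1\le q\le\infty$. Finally, we determine the exact region in the associated uncertainty principle.
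\end{abstract}

\section{Introduction}

The theory of Landau, Pollak and Slepian \cite{LP,SP} rests on an operator that combines a cut-off in time with a cut-off in frequency. Erb \cite{Erb} carried this scheme over to orthogonal polynomials on $[-1,1]$. His operator is $P_n^mM_xP_n^m$, where $M_x$ is multiplication by $x$ and $P_n^m$ projects onto the span of the orthonormal polynomials of degrees $m,\dots,n$. On this span it has $d=n-m+1$ normalized eigenfunctions $\psi_{n,k}^m$. Their localization is measured by
\[ V_n^m:=\max_k\var(\psi_{n,k}^m). \]

Let $\delta_j$ be the deviation of the $j$-th recurrence coefficients from those of the Chebyshev polynomials of the second kind, and let $M^*(0,1)$ be the class of weights with $\sum\delta_j<\infty$. Erb's localization theorem \cite[Theorem 3.6]{Erb} states that $V_n^m\to0$ for each fixed $m$ if $w\in M^*(0,1)$. It is derived from the theorem of Nevai, Totik and Zhang on uniform subexponential growth \cite{NTZ}, which was extended to several intervals in \cite{Zhang} and \cite{BLS}. These results give no rate. For $m=0$ and generalized Jacobi weights, the rate $1/n$ follows from Nevai's work \cite{Nevai}, see \cite[Example 3.7]{Erb}.

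The purpose of this article is to decide for which weights the localization takes place, and how fast. In Section~\ref{s:crit} we drop the hypothesis $w\in M^*(0,1)$. Theorem~\ref{t:crit} identifies an explicit obstruction and shows that it is the only one. It occurs already for $w(x)=x^2$.

Sections~\ref{s:upper} and \ref{s:lower} contain the main results. Under Erb's hypothesis we obtain
\[ \sup_{m\ge0}V_{m+d-1}^m=o\big(\log^{-2}d\big) \]
(Theorem~\ref{t:log}), and no faster rate holds throughout $M^*(0,1)$ for any $m$ (Theorem~\ref{t:single}). We also solve the underlying extremal problem up to constant factors. By Theorem~\ref{t:two}, for all $m\le n$ and $0<\tau\le\frac12$ the supremum of $V_n^m$ over the weights with $\|\delta\|_{\ell^q}\le\tau$ has the order $1/d+\Phi_q$, where
\begin{equation}\label{e:Phi}
\Phi_q:=\begin{cases}
\tau^{q/(q-1)}, & 2\le q\le\infty,\\[1mm]
\tau^{3q/(2q-1)}, & 1<q\le2,\\[1mm]
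\tau^3/\log^2(d+1), & q=1,\ m=0,\\[1mm]
\min\big\{\tau^3,\ \tau^2(\tau+\tfrac1m)/\log^2(d+1)\big\}, & q=1,\ m\ge1.
\end{cases}
\end{equation}
For $q=\infty$ the exponent is $1$. This is a sharp quantitative form of subexponential growth at the zeros of the polynomials.

The last section concerns the uncertainty principle \cite[Theorem 5.5]{Erb}, which leaves two regions undecided. Theorem~\ref{t:unc} gives the exact attainable set for every positive weight.

\section{The variance of the eigenfunctions of $P_n^mM_xP_n^m$}

A \emph{weight} is an integrable function $w$ on $[-1,1]$ that is positive almost everywhere. Its orthonormal polynomials satisfy
\[ xp_j=b_{j+1}p_{j+1}+a_jp_j+b_jp_{j-1},\qquad p_{-1}=0,\quad b_j>0, \]
and we put
\[ \delta_j:=|a_j|+|2b_{j+1}-1|,\qquad j\ge0. \]
We write $\Pi_n^m$ for the span of $p_m,\dots,p_n$, and $\Pi_n=\Pi_n^0$. In the basis $(p_j)$, the operator $M_x$ is the Jacobi matrix $\Jj$, so $\|\Jj\|\le1$. On $\Pi_n^m$, the operator $P_n^mM_xP_n^m$ is the block $\Jj_n^m$ with indices $m,\dots,n$. Its eigenvalues $x_1<\dots<x_d$ lie in $(-1,1)$. For $\|f\|_w=1$ we set
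\[ \eps(f):=\int x|f|^2w\,dx,\qquad \var(f):=\int(x-\eps(f))^2|f|^2w\,dx. \]
The letters $c,C$ denote positive constants, which are absolute unless stated otherwise.

The block $\Jj_n^m$ is attached to the rest of $\Jj$ at its \emph{right end} $n$ and, if $m\ge1$, at its \emph{left end} $m$. To treat both ends at once, we call the index $j$ the \emph{site} $l$, where $l=n+1-j$ for the right end and $l=j-m+1$ for the left end. The block then occupies the sites $1,\dots,d$. Let $\alpha_l$ be the diagonal entry of $\Jj$ at the site $l$, let $\beta_l/2$ be the entry joining the sites $l$ and $l+1$, and put $e_l:=|\alpha_l|+|\beta_l-1|$. Thus $\beta_0$ is $2b_{n+1}$ or $2b_m$. For each end we define
\begin{equation}\label{e:rec}
u_0=0,\quad u_1=1,\quad \beta_lu_{l+1}+\beta_{l-1}u_{l-1}=2(x-\alpha_l)u_l,\qquad K(x):=\sum_{l=1}^du_l(x)^2 .
\end{equation}

\begin{Lem}\label{l:var}
We have
\begin{equation}\label{e:var}
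\var(\psi_{n,k}^m)=\sum_{\mathrm{ends}}\frac{\beta_0^2}{4K(x_k)}\le1-x_k^2,\qquad V_n^m\ge\frac{b_{n+1}^2}{d}.
\end{equation}
Moreover, for each end and every real $x$,
\begin{equation}\label{e:low}
V_n^m\ge\frac{\beta_0^2}{8K(x)}.
\end{equation}
\end{Lem}

\begin{proof}
The identity is \cite[Lemma 3.2]{Erb}. Indeed, if $\psi_{n,k}^m=\sum c_jp_j$, then $\eps(\psi_{n,k}^m)=x_k$ and
\[ (x-x_k)\psi_{n,k}^m=b_mc_mp_{m-1}+b_{n+1}c_np_{n+1}, \]
and the squared coefficient at an end is $\lambda_k:=1/K(x_k)$. The two inequalities in \eqref{e:var} follow from $x^2\le1$ and $\sum_k\lambda_k=1$.

The polynomials $u_1,\dots,u_d$ are orthonormal for the measure with mass $\lambda_k$ at $x_k$. Hence $K(x)=\sum_k\ell_k(x)^2/\lambda_k$, where the $\ell_k$ are the Lagrange polynomials of the nodes $x_k$. By a lemma of Erd\H os and Tur\'an \cite{ET}, $\ell_k+\ell_{k+1}\ge1$ on $[x_k,x_{k+1}]$. Outside $[x_1,x_d]$, one of $\ell_1,\ell_d$ is at least $1$. Therefore $K(x)\ge1/(2\max_k\lambda_k)$, which gives \eqref{e:low}.
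\end{proof}

For $x=\cos\vartheta$, $0<\vartheta<\pi$, we write $\sigma=\sin\vartheta$ and use the Pr\"ufer variable (cf.\ \cite{KLS})
\[ Z_l:=\frac i\sigma\big(\beta_{l-1}u_{l-1}-e^{i\vartheta}u_l\big). \]
Then $|Z_1|=1/\sigma$. If $Z_l=Ae^{i\varphi}$, then $u_l=A\cos\varphi$ and $\beta_{l-1}u_{l-1}=A\cos(\varphi-\vartheta)$.

\begin{Lem}\label{l:pruefer}
Let $N\le d$ and $\beta_l\ge\beta_*>0$ for $1\le l<N$. There is $C_1\ge1$, depending only on $\beta_*$, such that
\begin{equation}\label{e:step}
|Z_{l+1}-e^{i\vartheta}Z_l|\le\frac{C_1e_l}{\sigma}\min\{|Z_l|,|Z_{l+1}|\},\qquad1\le l<N.
\end{equation}
With $E:=\prod_{l=1}^{N-1}(1+C_1e_l/\sigma)$, we have $E^{-1}\le\sigma|Z_l|\le E$ for $l\le N$, and $K(x)\ge N/(10E^2)$.
\end{Lem}

\begin{proof}
We pass from the pair $(\beta_{l-1}u_{l-1},u_l)$ to $(\beta_lu_l,u_{l+1})$ in two steps. The first leads to $(y,y')=(u_l,\,2xu_l-\beta_{l-1}u_{l-1})$ and multiplies $Z_l$ by $e^{i\vartheta}$. The second is
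\begin{equation}\label{e:D}
(y,y')\mapsto\big(\beta_ly,\ (y'-2\alpha_ly)/\beta_l\big).
\end{equation}
This map and its inverse differ from the identity by $O(e_l)$. Both entries of a pair are bounded by the modulus of its Pr\"ufer variable, which in turn is at most $(|y|+|y'|)/\sigma$. This proves \eqref{e:step} and the bounds for $|Z_l|$. The last claim follows by summing $\sigma^2|Z_l|^2\le5(u_{l-1}^2+u_l^2)$.
\end{proof}

\section{The localization of the eigenfunctions for general weights}\label{s:crit}

As in \cite{NTZ}, we compare \eqref{e:rec} with the unperturbed recurrence on a window. We choose the length of the window according to $x$. Let $q'$ be the exponent conjugate to $q$ and put
\[ \gamma(q):=\min\Big\{q',\ \frac3{1+1/q'}\Big\}. \]
Then $\gamma(1)=3$, and $\Phi_q=\tau^{\gamma(q)}$ for $q>1$.

\begin{Lem}\label{l:window}
Let $1\le q\le\infty$, $0<\tau\le\frac12$ and $N\le d$. Suppose that $\delta$, restricted to the sites $1,\dots,N$, has $\ell^q$-norm at most $\tau$. Then
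\[ 1/K(x)\le C\big(1/N+\tau^{\gamma(q)}\big),\qquad-1<x<1. \]
\end{Lem}

\begin{proof}
For $L\le N$ let $\Lambda_L=\min\{L,1/\sigma\}$ and $\theta_L=\tau\Lambda_LL^{1/q'}$. The unperturbed solution $v_l=\sin(l\vartheta)/\sin\vartheta$ satisfies the elementary estimates
\[ \max_{l\le L}|v_l|\le\Lambda_L,\qquad\sum_{l=1}^Lv_l^2\ge cL\Lambda_L^2. \]
With $r_l=u_{l+1}-2xu_l+u_{l-1}$ we have $u_l=v_l+\sum_{i=1}^{l-1}v_{l-i}r_i$. By \eqref{e:rec}, $|r_i|\le C(e_i+e_{i-1})\max\{|u_i|,|u_{i-1}|\}$, where $e_0$ may be replaced by $0$. H\"older's inequality gives
\[ \max_{l\le L}|u_l-v_l|\le C\theta_L\max_{l\le L}|u_l|. \]
So there is $c_0>0$ such that $\theta_L\le c_0$ implies $K(x)\ge cL\Lambda_L^2$. For $L=1$ this conclusion always holds.

Take the largest $L\le N$ with $\theta_L\le c_0$, or $L=1$ if there is none. If $L=N$, then $K(x)\ge cN$. Otherwise $\theta_L\ge\theta_{L+1}/4>c_0/4$. Since $1\le\Lambda_L\le L$, $\gamma/q'\le1$ and $\gamma(1+1/q')\le3$, we get
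\[ L\Lambda_L^2\ge\big(\Lambda_LL^{1/q'}\big)^{\gamma}\ge\big(c_0/(4\tau)\big)^{\gamma}. \qedhere \]
\end{proof}

For $m\ge1$ we introduce the set
\[ \mathcal E_m:=\Big\{x\in(-1,1):\ \int_{-1}^1\frac{w(t)\,dt}{(t-x)^2}<\infty,\quad\int_{-1}^1\frac{p_{m-1}(t)w(t)}{t-x}\,dt=0\Big\} \]
and the number
\[ A_m:=\sup_{x\in\mathcal E_m}\Big(\int_{-1}^1\frac{p_{m-1}(t)^2w(t)}{(t-x)^2}\,dt\Big)^{-1}. \]
We put $\mathcal E_0=\emptyset$, and $A_m=0$ if $\mathcal E_m$ is empty.

\begin{Thm}\label{t:crit}
For every weight $w$ and every $m\ge0$,
\[ \tfrac12A_m\le\inf_{n\ge m}V_n^m\le\limsup_{n\to\infty}V_n^m\le A_m. \]
Hence $V_n^m\to0$ if and only if $\mathcal E_m=\emptyset$. Further, $\sup_mV_{m+d-1}^m\to0$ as $d\to\infty$ if and only if all the sets $\mathcal E_m$ are empty.
\end{Thm}

\begin{proof}
Rakhmanov's theorem \cite{Rakh} states that $\delta_j\to0$ for every weight that is positive almost everywhere. By Lemma~\ref{l:window} with $q=\infty$, the term of the right end in \eqref{e:var} tends to zero as $d\to\infty$, uniformly in $m$ and $k$. The term of the left end tends to zero uniformly in $k$ when both $m$ and $d$ tend to infinity. It remains to study the left end for fixed $m\ge1$.

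Let $\mu_m$ be the spectral measure, at the cyclic vector $p_m$, of the compression of $M_x$ to $\Pi_{m-1}^\perp$. We first determine its atoms. A function $f\in\Pi_{m-1}^\perp$ is an eigenvector with eigenvalue $x$ exactly if $(t-x)f\in\Pi_{m-1}$. Since $(t-x)f\perp\Pi_{m-2}$, this means $f=p_{m-1}/(t-x)$ up to a factor. If this function belongs to $\Pi_{m-1}^\perp$, then $p_{m-1}(x)\ne0$, because otherwise it would lie in $\Pi_{m-1}$. Now $f\in L^2$ and $\langle f,1\rangle_w=0$ are the two conditions in $\mathcal E_m$, and $\langle f,p_{m-1}\rangle_w=0$ forces $|x|<1$. Conversely, for $x\in\mathcal E_m$ and $Q\in\Pi_{m-1}$ we have $\langle f,Q\rangle_w=Q(x)\langle f,1\rangle_w=0$. Finally,
\[ b_m\langle f,p_m\rangle_w=\langle(t-x)f,p_{m-1}\rangle_w=1. \]
Thus $b_m^2\mu_m(\{x\})=\|f\|_w^{-2}$ on $\mathcal E_m$, and $A_m=b_m^2\max_x\mu_m(\{x\})$.

The $u_l$ of the left end are orthonormal for $\mu_m$, so $\mu_m(\{x\})\le1/K(x)$. With \eqref{e:low} this gives the lower bound. The measures with mass $1/K(x_k)$ at $x_k$ are the Gauss quadratures of $\mu_m$ and converge weakly to $\mu_m$. If they have atoms of mass at least $\lambda$ for infinitely many $n$, then so does $\mu_m$, at any accumulation point of these atoms. This gives the upper bound. The uniform statement follows, since the first paragraph leaves only finitely many $m$ to consider.
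\end{proof}

\begin{Exa}
If $1/w$ is locally integrable in $(-1,1)$, the Cauchy-Schwarz inequality shows that $\int w(t)(t-x)^{-2}dt=\infty$ for all $|x|<1$. The localization is then uniform in $m$. On the other hand, for $w(x)=|x|^\nu$ with $\nu>1$, symmetry gives $0\in\mathcal E_m$ for every odd $m$. In particular $V_n^1\ge\frac{\nu-1}{2(\nu+1)}$ for all $n$.
\end{Exa}

\begin{Rem}
For $m=0$, Theorem~\ref{t:crit} also follows from \cite{Rakh} and \cite{NTZ}. For $m\ge1$, the absence of atoms of $\mu_m$ is the point at which \cite{Erb} uses the class $M^*(0,1)$.
\end{Rem}

\section{The rate of localization}\label{s:upper}

We begin with the class considered by Erb.

\begin{Thm}\label{t:log}
If $w\in M^*(0,1)$, then
\[ \lim_{d\to\infty}\ \log^2d\ \sup_{m\ge0}V_{m+d-1}^m=0. \]
\end{Thm}

\begin{proof}
Here constants may depend on $w$. We apply Lemma~\ref{l:pruefer} with $N=d$. At both ends and for all $m$,
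\[ \log E\le\phi(\sigma):=2\sum_{j\ge0}\log(1+C_1\delta_j/\sigma). \]
The function $\phi$ is nonincreasing, and $\sigma\phi(\sigma)\to0$ as $\sigma\to0$ by dominated convergence. Fix $\eta>0$ and let $\sigma=(1-x_k^2)^{1/2}$. If $\sigma\le\eta/\log d$, the variance is at most $\eta^2/\log^2d$ by \eqref{e:var}. Otherwise $E^2\le\sqrt d$ as soon as $d$ exceeds a bound depending only on $w$ and $\eta$. The variance is then at most $Cd^{-1/2}$.
\end{proof}

The sharp dependence on the size of $\delta$ requires a better bound than $1-x_k^2$ near $\pm1$. It comes from the inequality $\Jj\le1$, applied on both sides of the end.

\begin{Lem}\label{l:edge}
Let $N\le d$ and $N'\ge1$. Suppose that the sites $1-N',\dots,N$ correspond to indices $j\ge0$, and that the sum of $\delta_j$ over them is at most $\tau\le\frac12$. Then, with $\eta=1-|x_k|$,
\[ 1/K(x_k)\le C\eta\,\big(\tau+\sqrt\eta+1/N+1/N'\big). \]
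\end{Lem}

\begin{proof}
Replacing $w(x)$ by $w(-x)$ if necessary, we may assume $x_k\ge0$. For $z\ge1$ let
\[ G(z):=\sum_{i=1}^d\frac{1}{K(x_i)(z-x_i)}. \]
This is the entry of $(z-\Jj_n^m)^{-1}$ at the site $1$. Hence $1/G(z)$ is the minimum of $\langle(z-\Jj)f,f\rangle$ over the vectors $f$ supported on the sites $1,\dots,d$ with $f_1=1$.

For $L\le N$, the vector $f_l=1-(l-1)/L$, $1\le l\le L$, gives
\[ 1/G(1+\eta)\le\tfrac12+\tfrac1{2L}+\tau+\eta L. \]
With $L=\min\{N,\lceil\eta^{-1/2}\rceil\}$ we obtain $G(1+\eta)\ge2-C(\tau+\sqrt\eta+1/N)$.

Next, let $f$ be the minimizer for $z=1$, and let $\tilde f_l=1+l/N'$ for $1-N'\le l\le0$ and $\tilde f_l=0$ otherwise. Then $\langle(1-\Jj)f,\tilde f\rangle=-\beta_0/2$. The Cauchy-Schwarz inequality for the nonnegative form $1-\Jj$ yields
\[ \frac{\beta_0^2}4\le\frac1{G(1)}\Big(\frac12+\frac1{2N'}+\tau\Big). \]
As $\beta_0\ge1-\tau$, it follows that $G(1)\le2+C(\tau+1/N')$. To finish, note that $G(1)-G(1+\eta)\ge1/(2\eta K(x_k))$.
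\end{proof}

\begin{Thm}\label{t:upper}
Let $1\le q\le\infty$ and $0<\tau\le\frac12$. Put $j_0=\lfloor n/2\rfloor$ if $m=0$, and $j_0=\lfloor m/2\rfloor$ if $m\ge1$. If $\|(\delta_j)_{j\ge j_0}\|_{\ell^q}\le\tau$, then
\[ V_n^m\le C\big(1/d+\Phi_q\big), \]
with $\Phi_q$ from \eqref{e:Phi} and an absolute constant $C$.
\end{Thm}

\begin{proof}
Take $N=d$ if $m\ge1$, and $N=n-j_0+1\ge d/2$ if $m=0$. Lemma~\ref{l:window} gives $V_n^m\le C(1/d+\tau^{\gamma(q)})$. This settles the case $q>1$, and the case $q=1$, $\tau\le d^{-1/3}$. It also accounts for the entry $\tau^3$ of the minimum in \eqref{e:Phi}.

Now let $q=1$ and $\tau>d^{-1/3}$. Since $V_n^m\le1$, we may assume that $d$ is large. Fix an end and an eigenvalue $x_k=\cos\vartheta$, and let $C_1$ belong to $\beta_*=\frac12$.

Suppose first that $\sigma\ge40C_1\tau/\log d$. Then $E\le\exp(2C_1\tau/\sigma)\le d^{1/20}$ and $\sigma\ge d^{-1/2}$. By \eqref{e:step}, $|Z_{l+1}^2-e^{2i\vartheta}Z_l^2|\le Ce_lE^2\sigma^{-3}$. Summing over $l$ and using $|1-e^{2i\vartheta}|=2\sigma$, we find
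\[ \Big|\sum_{l=1}^NZ_l^2\Big|\le CE^2\sigma^{-3}(1+\tau/\sigma)\le CE^2\sigma^{-3}\log d. \]
Since $2u_l^2=|Z_l|^2+\Re Z_l^2$ and $E^4/\sigma\le d^{7/10}$, this implies
\[ \sigma^2K(x_k)\ge\frac N{2E^2}-\frac{CE^2\log d}{\sigma}\ge\frac N{4E^2}. \]
If $\sigma\ge\tau$, then $E\le C$ and $1/K(x_k)\le C/d$. If $\sigma<\tau$, then
\[ 1/K(x_k)\le C\tau^2d^{-9/10}\le C\tau^3d^{-17/30}\le C\tau^3/\log^2d. \]

Suppose next that $\sigma<40C_1\tau/\log d$, so that $1-|x_k|\le\sigma^2\le C\tau^2/\log^2d$. We apply Lemma~\ref{l:edge}, noting that $1/N\le C\tau$. At the right end $N'$ may be arbitrarily large, and we get $1/K(x_k)\le C\tau^3/\log^2d$. At the left end we take $N'=m-j_0\ge m/2$ and get $1/K(x_k)\le C\tau^2(\tau+1/m)/\log^2d$. The theorem now follows from \eqref{e:var}.
\end{proof}

\begin{Exa}\label{x:opt}
By \eqref{e:var}, the best possible order of $V_n^0$ is $1/n$. Theorem~\ref{t:upper} shows that this order is reached under either of the conditions
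\[ \sum_{j\ge n}\delta_j^2=O(n^{-1}),\qquad\sum_{j\ge n}\delta_j=O\big(n^{-1/3}\log^{2/3}n\big). \]
\end{Exa}

\section{Weights with slowly localizing eigenfunctions}\label{s:lower}

We now show that the bounds of Section~\ref{s:upper} are sharp. By \eqref{e:low}, it suffices to make $K(x)$ small at a single point $x$, which need not be an eigenvalue. All matrices in this section have zero diagonal and $\sum\delta_j<\infty$.

We must make sure that these matrices belong to weights. Suppose that there are numbers $g_l\in[-1,1]$ with
\begin{equation}\label{e:chain}
\beta_l^2\le(1-g_l)(1+g_{l+1})
\end{equation}
for all pairs of neighbouring sites. This is the classical chain sequence condition, see \cite{Chihara}. It gives
\begin{equation}\label{e:amgm}
\beta_l|f_lf_{l+1}|\le\tfrac12(1-g_l)f_l^2+\tfrac12(1+g_{l+1})f_{l+1}^2,
\end{equation}
and hence $\|\Jj\|\le1$. By \cite[Chapter 7, Theorem 40]{Nevai}, the condition $\sum\delta_j<\infty$ implies that the spectral measure is absolutely continuous in $(-1,1)$ with a positive density. So $\Jj$ belongs to a weight in $M^*(0,1)$, provided that $\pm1$ are not eigenvalues. This proviso is automatic if $\delta$ has finite support, because the solutions at $\pm1$ are then eventually linear up to sign.

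The first lemma damps the solution by a resonant perturbation of Wigner-von Neumann type \cite{vNW}. It only uses entries $\beta_l\le1$.

\begin{Lem}\label{l:damp}
There is $t_0\in(0,1)$ with the following property. Let $0<\vartheta\le\frac1{10}$, $0<t\le t_0$ and $R=\lceil10/\vartheta\rceil$. Given $Z_{l_0}$, one can choose $\beta_l^2\in\{1,1-t\vartheta^2\}$ for $l_0\le l<l_0+R$ such that $|Z_l|$ does not increase and
\[ |Z_{l_0+R}|^2\le e^{-t/12}|Z_{l_0}|^2. \]
\end{Lem}

\begin{proof}
Write $Z_l=Ae^{i\varphi}$ and $v=t\vartheta^2$. Call the step $l$ good if $\sin(2\varphi+\vartheta)\ge\frac12$. We take $\beta_l^2=1-v$ at good steps and $\beta_l=1$ at the others, where $|Z_l|$ is then unchanged.

In \eqref{e:D} we have $y=A\cos\varphi$ and $y'=A\cos(\varphi+\vartheta)$, so $y^2-y'^2=A^2\sigma\sin(2\varphi+\vartheta)$. At a good step, and for small $t_0$,
\[ \sigma^2|Z_{l+1}|^2=\sigma^2A^2-v(y^2-y'^2)+\frac{v^2y'^2}{1-v}\le\sigma^2A^2\Big(1-\frac v{2\sigma}+\frac{2v^2}{\sigma^2}\Big)\le\sigma^2A^2\Big(1-\frac{t\vartheta}4\Big). \]
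By \eqref{e:step}, $\varphi$ advances at each step by an amount between $\vartheta/2$ and $2\vartheta$ if $t_0$ is small. The good phases form intervals of length $\pi/3$, repeated with period $\pi$. Within $R$ steps the phase crosses one of them completely. Hence at least $1/(3\vartheta)$ steps are good.
\end{proof}

For $q=1$, damping alone is not enough. We must also keep the solution small during its first oscillation, using the room that \eqref{e:chain} leaves for entries $\beta_l>1$.

\begin{Lem}\label{l:profile}
Let $L_0\ge10$ and $d\ge1$ be integers, $M=\lceil12t_0^{-1}\log(d+1)\rceil$ and $\vartheta=1/(L_0M)$. Let $s$ be an integer with $L_0/M^2\le s\le L_0$. Then there are $\beta_l>0$ and $g_l\in[-\frac12,\frac12]$, $l\ge1$, satisfying \eqref{e:chain}, with
\[ g_1=-\frac1{s+1},\qquad\sum_{l\ge1}|\beta_l-1|\le\frac C{L_0},\qquad K(\cos\vartheta)\le\frac{Cs}{\vartheta^2}. \]
For $l\ge CL_0M^2$ we have $\beta_l=1$, $g_l=0$ and $u_l(\cos\vartheta)^2\le Cs/(\vartheta d)$.
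\end{Lem}

\begin{proof}
Put
\[ H=(s/\vartheta)^{1/2},\qquad L=\max\{L_0,\lceil H\rceil\},\qquad L'=\lceil L^2/H\rceil. \]
Since $L_0M^{-1/2}\le H\le L_0M^{1/2}$, we have
\begin{equation}\label{e:par}
s\le L\le L'\le CL_0M^{1/2}\le C/\vartheta,\qquad\vartheta^2L^3\le8s.
\end{equation}
We define
\[ k_l=\begin{cases}(l+s)(l+s+1),&0\le l\le L,\\ k_L\,L(L+1)/(l(l+1)),&L<l\le L',\\ k_{L'},&l>L',\end{cases} \]
and, for $l\ge1$,
\[ h_l^2=\frac{k_{l-1}+k_l}2,\qquad g_l=\frac{k_{l-1}-k_l}{k_{l-1}+k_l}. \]
Then $g_l$ equals $-1/(l+s)$ for $l\le L$, $1/l$ for $L<l\le L'$, and $0$ for $l>L'$. For $1\le l\le L'+1$ let $\beta_l=k_l/(h_lh_{l+1})$. This gives equality in \eqref{e:chain}. Thus $\beta_l=1$ for $l<L$ and for $l=L'+1$, and $\beta_l^2=1-2/(l(l+1))$ for $L<l<L'$. At $l=L$ and $l=L'$ we have $\beta_l=1+O(1/L)$. So these entries contribute at most $C/L$ to $\sum|\beta_l-1|$. Moreover, $k_{L'}$ is comparable to $H^2$, and by \eqref{e:par}
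\[ S:=\sum_{l=1}^{L'+1}h_l^2\le CL^3,\qquad T:=\sum_{l=0}^{L'+1}\frac1{k_l}\le\frac1s+\frac{CL'}{H^2}\le\frac Cs. \]

Write $u_l=h_lf_l$, $f_0=0$ and $F_l=k_l(f_{l+1}-f_l)$. The recurrence \eqref{e:rec} becomes
\[ F_0=s,\qquad F_l=F_{l-1}-2(1-\cos\vartheta)h_l^2f_l. \]
Since $|f_l|\le T\max_{i<l}|F_i|$, induction gives $|F_l|\le s\exp(\vartheta^2ST)\le Cs$ for $l\le L'+1$. Hence $|f_l|\le C$ for $l\le L'+2$. It follows that
\[ \sum_{l\le L'+1}u_l^2\le CL^3,\qquad|u_{L'+2}|\le CH,\qquad|u_{L'+2}-u_{L'+1}|\le Cs/H=CH\vartheta, \]
and so $|Z_{L'+2}|\le CH$.

Starting at $l_0=L'+2$, we apply Lemma~\ref{l:damp} $M$ times with $t=t_0$, and afterwards we put $\beta_l=1$. This preserves \eqref{e:chain} and adds at most $MR\vartheta^2\le C/L_0$ to $\sum|\beta_l-1|$. The $MR$ damped sites contribute at most $CH^2/\vartheta$ to $K$, because $|Z_l|$ decays geometrically from one application to the next. After them, $u_l^2\le CH^2e^{-t_0M/12}\le CH^2/d$. Altogether $K(\cos\vartheta)\le C(L^3+H^2/\vartheta)\le Cs/\vartheta^2$.
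\end{proof}

\begin{Thm}\label{t:two}
Let $1\le q\le\infty$. There are $C>0$ and $c_q>0$ such that, for all $0\le m\le n$ and $0<\tau\le\frac12$,
\[ c_q\Big(\frac1d+\Phi_q\Big)\le\sup\big\{V_n^m:\ w\text{ is a weight with }\|\delta\|_{\ell^q}\le\tau\big\}\le C\Big(\frac1d+\Phi_q\Big). \]
\end{Thm}

\begin{proof}
The upper bound is contained in Theorem~\ref{t:upper}. The weight $\sqrt{1-x^2}$ has $\delta=0$ and $V_n^m\ge1/(4d)$. It remains to reach $\Phi_q$. In each construction, sites that correspond to negative indices $j$ are discarded.

\emph{The case $q>1$.} We work at the right end, with $\beta_l=1$ for $l\le0$ and $g_l=0$ for all $l$. Let $r\ge24/t_0$. Starting at $l_0=1$, we apply Lemma~\ref{l:damp} successively with $t=24/(i+r)$, $i=0,1,\dots$. During the $i$-th application, $|Z_l|^2\le\sigma^{-2}r^2/(i+r)^2$. Therefore
\[ K(\cos\vartheta)\le Cr\vartheta^{-3},\qquad\|\delta\|_{\ell^q}\le C_q\,\vartheta^{2-1/q}\,r^{-1/q'}. \]
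If $q\le2$, take $r=24/t_0$ and let $\vartheta$ be a small multiple of $\tau^{q/(2q-1)}$. If $q\ge2$, take $\vartheta=\frac1{10}$ and let $r$ be a large multiple of $\tau^{-q'}$. In both cases $\|\delta\|_{\ell^q}\le\tau$, and \eqref{e:low} gives $V_n^m\ge c_q\Phi_q$.

\emph{The case $q=1$, right end.} Use Lemma~\ref{l:profile} with $s=L_0=\lceil C_2/\tau\rceil$, where $C_2$ is a large constant. Put $\beta_0^2=s/(s+1)$, and $\beta_{l-1}=1$, $g_l=0$ for $l\le0$. Then \eqref{e:chain} holds at all sites and $\|\delta\|_{\ell^1}\le\tau/2$. By \eqref{e:low},
\[ V_n^m\ge c\,L_0^{-3}M^{-2}\ge c\,\tau^3/\log^2(d+1). \]
This is the assertion if $m=0$ or $m>L_0$.

\emph{The case $q=1$, left end.} Let $1\le m\le L_0$, with the same $L_0$. Use Lemma~\ref{l:profile} with $s=\max\{m,\lceil L_0/M^2\rceil\}$. For $1-m\le l\le0$ put $\beta_l=1$ and $g_l=-1/(l+s)$. Again \eqref{e:chain} holds and $\|\delta\|_{\ell^1}\le\tau$. Now
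\[ V_n^m\ge\frac c{sL_0^2M^2}\ge c\min\Big\{\tau^3,\frac{\tau^2}{m\log^2(d+1)}\Big\}. \]
Since $\tau\le C/m$, the right-hand side is at least $c\,\Phi_1$.
\end{proof}

The weights just constructed depend on $n$. In the class $M^*(0,1)$ they can be combined into a single weight.

\begin{Thm}\label{t:single}
Let $\tau_n\in(0,\frac12]$ be nonincreasing with limit $0$. There are a weight $w\in M^*(0,1)$ with $\sum_{j\ge n}\delta_j\le\tau_n$ for all $n$, and integers $n_1<n_2<\cdots$, such that
\[ V_{n_i}^m\ge c\,\frac{\tau_{n_i}^3}{\log^2n_i}\qquad\text{for all $i$ and all }0\le m\le n_i. \]
In particular, for every positive sequence $\eta_n\to0$ there is $w\in M^*(0,1)$ with
\[ \limsup_{n\to\infty}\ \eta_n^{-1}\log^2n\ V_n^m=\infty\qquad\text{for every }m. \]
\end{Thm}

\begin{proof}
If $\tau_n\le n^{-1/2}$ infinitely often, the weight $\sqrt{1-x^2}$ will do. So assume $\tau_n>n^{-1/2}$ for large $n$. We choose the $n_i$ inductively, with $n_i>2n_{i-1}+4$ and $\tau_{n_i}\le\tau_{n_{i-1}}/2$. At $n_i$ we insert the right-end perturbation for $q=1$ from the last proof, with $m=0$ and $\tau=\tau_{n_i}$. Its length is at most $Cn_i^{1/2}\log^2n_i$. For large $n_i$ it therefore involves only indices in $(n_i/2,n_i+1]$, and the perturbations are disjoint. The $i$-th one has $\ell^1$-norm at most $\tau_{n_i}/2$, which gives the bound for the tails.

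Adding \eqref{e:amgm} over all neighbouring pairs leaves half of the term with index $j=0$ unused. Hence $|\langle\Jj f,f\rangle|\le\|f\|^2-\frac12f_0^2$, where $f_0$ is the entry with index $j=0$. This entry cannot vanish for an eigenvector. So $\pm1$ are not eigenvalues, and $\Jj$ belongs to a weight in $M^*(0,1)$.

For $n=n_i$, the solution $u_l$ agrees with that of Lemma~\ref{l:profile} until it meets the earlier perturbations. At that point $u_l^2\le Cs/(\vartheta n_i)$. The remaining sites contribute at most $B_is/(\vartheta n_i)$ to $K$, where $B_i$ depends only on the earlier perturbations. If $n_i\ge B_i$, we still have $K(\cos\vartheta)\le Cs/\vartheta^2$. Increasing $m$ only removes terms from $K$, so \eqref{e:low} gives the claim for all $m\le n_i$. For the last statement take $\tau_n=\min\{\frac12,\sup_{j\ge n}\eta_j^{1/4}\}$.
\end{proof}

\begin{Rem}
Theorem~\ref{t:single} shows that the rate in Theorem~\ref{t:log} is optimal. It also shows that $n^{-1/3}\log^{2/3}n$ in Example~\ref{x:opt} cannot be replaced by a nonincreasing sequence of larger order. For a fixed $w\in M^*(0,1)$, Lemma~\ref{l:pruefer} gives the variance $O(1/d)$ for the eigenvalues in any compact subset of $(-1,1)$. The slow rate is thus caused by eigenvalues close to $\pm1$. We have not tried to optimize the constants.
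\end{Rem}

\section{The exact uncertainty principle for $M_x$ and $P_n^m$}

Let $P=P_n^m$, and let $\Omega$ be the set of all points $(\eps(f),\|Pf\|_w^2)$ with $\|f\|_w=1$. For $x_d<\xi<1$, Erb \cite[Theorem 5.5]{Erb} shows that $(\xi,y)$ lies in $\Omega$ if $0\le y<(1-\xi)/(1-x_d)$, and that it does not if
\begin{equation}\label{e:erb}
y>\tfrac12+\tfrac12\Big(\xi x_d+\sqrt{1-\xi^2}\sqrt{1-x_d^2}\Big).
\end{equation}
The points in between are left open in \cite[Remark 5.6]{Erb}. We decide them by viewing $\Omega$ as a numerical range, a method used for two projections in \cite{Lenard} and for graphs in \cite{AL,Erb21}. For $z\ge1$ and $x_d<\xi<1$ put
\[ \kappa(z):=\sup_{Q\in\Pi_n^m,\ \|Q\|_w=1}\int_{-1}^1\frac{|Q(x)|^2w(x)}{z-x}\,dx,\qquad\Gamma(\xi):=\inf_{z>1}(z-\xi)\kappa(z). \]
For $z>1$, $\kappa(z)$ is the largest eigenvalue of a $d\times d$ matrix. By monotone convergence, $\kappa(1)=\lim_{z\downarrow1}\kappa(z)\le\infty$.

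\begin{Thm}\label{t:unc}
Let $w$ be any weight. Then $[x_1,x_d]\times[0,1]\subset\Omega$. For $x_d<\xi<1$, the point $(\xi,y)$ lies in $\Omega$ if $0\le y<\Gamma(\xi)$, and it does not if $y>\Gamma(\xi)$. A normalized $f$ with $\eps(f)=\xi$ satisfies $\|Pf\|_w^2=\Gamma(\xi)$ if and only if it is a multiple of $Q/(z-x)$, where $z\ge1$, $\kappa(z)<\infty$ and $Q$ attains $\kappa(z)$. The range $-1<\xi<x_1$ is obtained by the reflection $x\mapsto-x$.
\end{Thm}

\begin{proof}
The set $\Omega$ is the numerical range of $M_x+iP$, so it is convex by the Toeplitz-Hausdorff theorem. Every subinterval of $[-1,1]$ supports a normalized function orthogonal to $\Pi_n$. Hence $\Omega$ contains $(-1,1)\times\{0\}$. It also contains $(x_1,1)$ and $(x_d,1)$. This proves the first claim. It also shows that the vertical sections of $\Omega$ are intervals starting at $0$, whose upper ends form a concave function $\tilde\Gamma$.

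If $\kappa(z)<\infty$, the Cauchy-Schwarz inequality gives
\[ \|Pf\|_w^4=\langle f,Pf\rangle_w^2\le\int(z-x)|f|^2w\,dx\int\frac{|Pf|^2w}{z-x}\,dx\le(z-\eps(f))\,\kappa(z)\,\|Pf\|_w^2. \]
Thus $\tilde\Gamma\le\Gamma$. If $Q$ attains $\kappa(z)$ and $f$ is a multiple of $Q/(z-x)$, then $Pf$ is a multiple of $Q$. Equality then holds throughout, and so $\|Pf\|_w^2=\Gamma(\eps(f))$.

As $z\to\infty$ we have $\kappa(z)=z^{-1}+x_dz^{-2}+O(z^{-3})$. Therefore $\tilde\Gamma(\xi)\le\Gamma(\xi)<1=\tilde\Gamma(x_d)$, and a supporting line of $\tilde\Gamma$ at $\xi$ has negative slope. We write it as $t\mapsto\rho(z-t)$ with $\rho>0$. It is nonnegative on $(-1,1)$, so $z\ge1$. Since $\Omega$ lies below this line,
\[ P\le\rho(z-M_x). \]
For $z'>z$ and a normalized $Q\in\Pi_n^m$, put $f=Q/(z'-x)$. Then
\[ \langle f,Q\rangle_w^2\le\|Pf\|_w^2\le\rho\langle(z'-M_x)f,f\rangle_w=\rho\langle f,Q\rangle_w. \]
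Hence $\kappa(z')\le\rho$. Letting $z'\downarrow z$, we get $\kappa(z)\le\rho$ and $\Gamma(\xi)\le\rho(z-\xi)=\tilde\Gamma(\xi)$.

Finally, let $f$ attain the point $(\xi,\Gamma(\xi))$. Then $f$ lies in the kernel of the nonnegative operator $\rho(z-M_x)-P$, that is, $\rho(z-x)f=Pf$. It follows that $\int|Pf|^2w/(z-x)\,dx=\rho\|Pf\|_w^2$, so $Pf/\|Pf\|_w$ attains $\kappa(z)$.
\end{proof}

\begin{Exa}
For $w(x)=(1-x^2)^{-1/2}$ and $m=n=0$ we have $\kappa(z)=(z^2-1)^{-1/2}$ and $\Gamma(\xi)=\sqrt{1-\xi^2}$. This lies strictly between the bounds $1-\xi$ and $\frac12(1+\sqrt{1-\xi^2})$ of \cite{Erb}. For every weight, $(z-1)\kappa(z)\to0$ as $z\downarrow1$ by dominated convergence. Hence $\Gamma(\xi)\to0$ as $\xi\to1$, whereas the bound in \eqref{e:erb} tends to $(1+x_d)/2$.
\end{Exa}

\end{document}
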